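\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim}{Claim}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\FM}{\mathbb{FM}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\nwd}{\mathrm{nwd}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\addM}{\mathrm{add}(\mathcal{M})}
\newcommand{\suc}{\mathrm{succ}}
\newcommand{\spl}{\mathrm{split}^{+}}
\newcommand{\cat}{{}^{\frown}}

\title{Cofinalities of ideals of Miller and Laver type in ZFC}
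\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that the ideal of full-splitting Miller forcing has cofinality greater than $\cc$, answering a question of Brendle, Khomskii and Wohofsky. The same holds for the $\I$-Miller ideal $m^0(\I)$ for every ideal $\I$, and for the $\I$-Laver ideal $\ell^0(\I)$ for every $\I$ of finite Borel rank. We also show that, for analytic $\I$, the $\I$-Laver forcing has the constant or 1-1 property if and only if it adds no Cohen reals.
\end{abstract}

\maketitle

\section{Introduction}

A forcing notion $\TT$ made of trees determines an ideal $t^0$: a set $X$ belongs to $t^0$ when each condition has an extension with no branch in $X$. Sacks forcing gives Marczewski's ideal $s^0$, for which Fremlin proved $\cof(s^0)>\cc$ (see \cite{JMS}). Brendle, Khomskii and Wohofsky \cite{BKW} obtained the same inequality for Laver and Miller forcing. We study it for three families of subtrees of $\omega^{<\omega}$, ordered by inclusion. Here $\I$ is an ideal on $\omega$, and sets outside $\I$ are called \emph{positive}.
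\begin{itemize}
\item $T\in\FM$ if each node extends to a node $t$ with $\suc_T(t)=\omega$. These are the \emph{full-splitting Miller trees} of \cite{NR}, and their ideal is $fm^0$.
\item $T\in\MM_\I$ if each node extends to a node $t$ with $\suc_T(t)$ positive. The ideal is $m^0(\I)$.
\item $T\in\LL_\I$ if $\suc_T(t)$ is positive for each node $t$ extending the stem. The ideal is $\ell^0(\I)$.
\end{itemize}

The method of \cite{BKW} requires a \emph{selective disjoint antichain}. This is a family of $\cc$ conditions with pairwise disjoint bodies such that, for densely many $S$, either $S$ is contained in a member of the family or it shares at most one branch with each member. One source of such antichains is the \emph{constant or 1-1 property}: for each condition $T$, each continuous $f:[T]\to2^\omega$ is constant or injective on the body of an extension of $T$.

Call $\I$ \emph{Cohen-free} if no restriction of $\I$ to a positive set is Kat\v{e}tov above the nowhere dense ideal $\nwd$. Sabok and Zapletal \cite{SZ} showed that this is equivalent both to $\MM_\I$ adding no Cohen reals and to $\MM_\I$ having the constant or 1-1 property. Guzm\'an, Nieto-de la Rosa and Ramos-Garc\'ia \cite[Theorem 2.1]{GNR} showed that it is also equivalent to $\LL_\I$ adding no Cohen reals. Cie\'slak and Mart\'inez-Celis \cite{CM} proved that $\LL_\I$ has the constant or 1-1 property, and hence that $\cof(\ell^0(\I))>\cc$, when $\I$ is a $P^+$-ideal that is not near maximal. (Their proof applies the last hypothesis to arbitrary positive sets, so we read it as holding for all restrictions of $\I$.) We extend their theorem to an equivalence, valid for the class of \emph{wide} ideals of Definition \ref{wide}. This class contains their ideals and all analytic and coanalytic ideals.

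\begin{theorem}\label{A}
If $\I$ is wide, then $\LL_\I$ has the constant or 1-1 property if and only if $\I$ is Cohen-free.
\end{theorem}

For the forcings that add Cohen reals, the known results on cofinality need extra axioms. Whether $\cof(fm^0)>\cc$ holds in ZFC was asked in \cite{BKW}, where it is derived from CH, and again in \cite{CM}, where it is derived from $\addM=\cc$. Our main result removes these assumptions.

\begin{theorem}\label{B}
The following hold in ZFC.
\begin{enumerate}
\item $\cof(fm^0)>\cc$.
\item $\cof(m^0(\I))>\cc$ for every ideal $\I$.
\item $\cof(\ell^0(\I))>\cc$ for every ideal $\I$ that is $\mathbf{\Sigma}^0_m$ for some $m<\omega$.
\end{enumerate}
\end{theorem}

Part (3) covers all the Borel ideals listed in \cite{CM}, including $\nwd$. We do not settle the Laver case for all Borel ideals (Question \ref{Q}). Part (1) cannot be proved by the earlier method, since in the Sacks model $\FM$ has no selective disjoint antichain (Proposition \ref{fail}). Instead of making conditions almost disjoint from one another, we make them almost disjoint from suitable perfect sets.

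Section 2 proves Theorem \ref{A}. Sections 3, 4 and 5 prove the three parts of Theorem \ref{B}.

Ideals on countable sets are proper and contain the finite sets. Restrictions $\I|_X$ are always to positive sets. We write $\J\leq_K\I$ if some function maps $\I$-positive sets onto $\J$-positive sets. An ideal is $P^+$ if decreasing sequences of positive sets have positive pseudointersections. It is \emph{near maximal} if some finite-to-one image of it is maximal, and \emph{nowhere maximal} if each positive set splits into two positive sets. A set $D\subseteq2^{<\omega}$ is \emph{dense above} $u$ if each extension of $u$ has an extension in $D$. It is \emph{somewhere dense} if this holds for some $u$, and the remaining sets form the ideal $\nwd$.

For a tree $T$, the body is $[T]$, and $T|_t$ is the set of nodes comparable with $t$. We abbreviate $f[[T]]$ to $f[T]$. For distinct reals, $\Delta(x,y)$ is the first coordinate at which they differ. Given $\pi:\omega\to2^{<\omega}$ and a finite or infinite sequence $t$, we put $\pi^*(t)=\pi(t(0))\cat\pi(t(1))\cat\cdots$. We fix a bijection $\#:\omega^{<\omega}\to\omega$ such that $s\subsetneq t$ implies $\#s<\#t$. For standard facts see \cite{BJ,Ke}.

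Two observations are used throughout. First, in $\FM$, in $\MM_\I$, and in $\LL_\I$ for nowhere maximal $\I$,
\begin{equation}\label{split}
\text{each condition has $\cc$ extensions with pairwise disjoint bodies.}
\end{equation}
For Laver trees, split each successor set into two positive halves and let $z(n)$ choose the half at the $n$-th level above the stem, for $z\in2^\omega$. For the other trees, first arrange that all splitting is full (respectively, positive). Then at the $2n$-th splitting level keep only the least or the second least successor, according to $z(n)$.

Second, for positive $X$ we have $m^0(\I|_X)=m^0(\I)\cap\mathcal P(X^\omega)$, because a tree either lies inside $X^{<\omega}$ or has a node outside it. The same holds for $\ell^0$. So in parts (2) and (3) of Theorem \ref{B} we may replace $\I$ by any restriction, and identify the domain of the latter with $\omega$.

\section{The constant or 1-1 property}

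\begin{definition}\label{wide}
An ideal $\I$ is \emph{wide} if, for every positive $X$ and every $h:X\to\omega$ with all fibers in $\I$, there is an uncountable almost disjoint family of sets $W\subseteq\omega$ such that $h^{-1}[W]$ is positive.
\end{definition}

Wide ideals are nowhere maximal, as one sees by taking $h$ injective.

\begin{lemma}\label{examples}
Analytic and coanalytic ideals are wide. A $P^+$-ideal with no near maximal restriction is wide and Cohen-free.
\end{lemma}
\begin{proof}
Given $X$ and $h$, let $\J=\{W:h^{-1}[W]\in\I\}$. In the first case $\J$ has the Baire property. By Talagrand's theorem \cite{Ta}, there is a partition of $\omega$ into intervals such that the union of any infinitely many of them is $\J$-positive. This gives the required family.

In the second case, shrink $X$ so that $h$ is finite-to-one. Then $\J$ is $P^+$ and nowhere maximal. Split $\omega$ repeatedly into a binary tree of $\J$-positive sets and take positive pseudointersections along the branches. This shows that $\I$ is wide. If $\pi$ witnessed $\nwd\leq_K\I|_X$, there would be $y\in2^\omega$ with $\{n\in X:y|_k\subseteq\pi(n)\}$ positive for all $k$. A positive pseudointersection of these sets has nowhere dense image, a contradiction.
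\end{proof}

Up to Proposition \ref{sep}, $\TT$ is either $\MM_\I$ with $\I$ arbitrary or $\LL_\I$ with $\I$ wide. We fix $T\in\TT$ and a continuous $f:[T]\to2^\omega$ that is constant on no extension of $T$. In the Laver case only nodes extending the stem are considered. A node $t$ \emph{favors} an open set $O\subseteq2^\omega$ if $f[S]\subseteq O$ for some $S\leq T|_t$, where in the Laver case $S$ must have stem $t$. The points $w_t$ below play the role of the limit points in Gray's argument, as presented in \cite{BKW,CM}.

\begin{lemma}\label{favor}
There are open sets $O_v$, $v\in2^{<\omega}$, and strings $v_t\in2^{<\omega}$, $t\in T$, such that $O_v\cap O_{v'}=\emptyset$ for incomparable $v,v'$, and $t$ favors $O_v$ for all $v\supseteq v_t$.
\end{lemma}
\begin{proof}
We first find points $w_t\in2^\omega$ and a map $\lambda:\omega\to2^{<\omega}$ such that, for all $u\in2^{<\omega}$ and $k\in\omega$, each node $t$ favors
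\[
O(w_t,u,k)=\{z\neq w_t:\Delta(z,w_t)\geq k\text{ and }\lambda(\Delta(z,w_t))=u\}.
\]

In the Miller case, $t$ favors every open set that meets $f[T|_t]$, and $f[T|_t]$ has no isolated points. Take any $w_t\in f[T|_t]$. Let $\lambda$ take each value infinitely often on each of the infinite sets $\{\Delta(z,w_t):z\in f[T|_t],\ z\neq w_t\}$.

In the Laver case, choose ultrafilters $\U_t$ on $\suc_T(t)$ consisting of positive sets. For fixed $m$, the nodes $t$ such that $x\mapsto f(x)(m)$ is not constant on $[T|_t]$ form a well-founded tree. So we may define $w_t(m)$ recursively, as the constant value if there is one and as $\lim_{\U_t}w_{t\cat n}(m)$ otherwise. Then $w_t=\lim_{\U_t}w_{t\cat n}$ for all $t$, and $f(x)=\lim_n w_{x|_n}$ for all $x\in[T]$. Hence $t$ favors each clopen neighborhood $U$ of $w_t$: keep only the extensions $t'$ reached through nodes whose points lie in $U$.

Call $t$ \emph{active} if $A_t=\{n:w_{t\cat n}\neq w_t\}\in\U_t$. For such $t$ put $h_t(n)=\Delta(w_{t\cat n},w_t)$ on $A_t$. Call $W\subseteq\omega$ \emph{$t$-large} if $h_t^{-1}[W\setminus k]$ is positive for all $k$. The sets that are not $t$-large form a proper ideal. Each $t$-large $W$ contains an uncountable almost disjoint family of $t$-large sets. This is clear if infinitely many elements of $W$ have positive fibers. Otherwise we discard these elements and use that $\I$ is wide.

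Enumerate as $(t_i,u_i)$ the pairs consisting of an active node and a string. Choose pairwise disjoint sets $W_i$, with $W_i$ being $t_i$-large, so that $V_i=\omega\setminus\bigcup_{j<i}W_j$ remains $t$-large for all active $t$. To do so, take an uncountable almost disjoint family of $t_i$-large subsets of $V_i$. For each $t$, at most one member $W$ is such that $V_i\setminus W$ is not $t$-large, so some member will serve as $W_i$. Let $\lambda$ have value $u_i$ on $W_i$.

An active $t$ now favors $O(w_t,u,k)$, since this open set contains $w_{t\cat n}$ for a positive set of $n$. Suppose that some $t$ does not favor $O=O(w_t,u,k)$. Then $t$ is inactive, and for $\U_t$-almost all $n$ we have that $w_{t\cat n}=w_t$ and that $t\cat n$ does not favor $O$. Iterating gives a Laver subtree all of whose nodes above $t$ have the point $w_t$. Then $f$ is constant on it, a contradiction.

In both cases, list the points $w_t$ without repetition as $y_0,y_1,\dots$. For $z\notin\{y_j:j<i\}$ put
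\[
g_i(z)=\lambda(\Delta(z,y_0))\cat\cdots\cat\lambda(\Delta(z,y_{i-1})).
\]
Let $O_v$ be the set of $z$ such that some $g_i(z)$ is defined and extends $v$. These sets are open, and they are disjoint for incomparable strings. If $w_t=y_i$, put $v_t=g_i(y_i)$. When $k>\Delta(y_i,y_j)$ for all $j<i$, we have $O(w_t,u,k)\subseteq O_{v_t\cat u}$ for every $u$.
\end{proof}

\begin{lemma}\label{antichain}
Let $C\subseteq\omega$, and suppose that $\{v_n:n\in C\}$ is nowhere dense and $|v_n|\geq n$. Then there are pairwise incomparable $v'_n\supseteq v_n$, $n\in C$.
\end{lemma}
\begin{proof}
Choose $u_n\supseteq v_n$ extended by no $v_m$, and distinct points $y_n\in[u_n]$. If $y_m\in[u_n]$, then $m<|u_n|$, since otherwise $v_m\supseteq u_n$. So we can take $u_n\subseteq v'_n\subseteq y_n$ with $y_m\notin[v'_n]$ for all $m\neq n$.
\end{proof}

\begin{definition}
A function $p:\omega\to\omega$ is \emph{tame} for $\I$ if, for each positive $A$ and each $\pi:A\to2^{<\omega}$, there is a positive $A'\subseteq A$ such that $\pi[A'\cap p^{-1}(k)]$ is nowhere dense for all $k$.
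\end{definition}

Finite-to-one functions are always tame. A constant function is tame exactly when $\I$ is Cohen-free.

\begin{proposition}\label{sep}
If $p$ is tame, there is $S\leq T$ such that $f(x)\neq f(y)$ whenever $x,y\in[S]$ are distinct and $p(x(n))=p(y(n))$ for $n=\Delta(x,y)$.
\end{proposition}
\begin{proof}
Take $s\in T$ with $A=\suc_T(s)$ positive, choosing the stem in the Laver case. Apply Lemma \ref{favor}, and for $n\in A$ let $\pi(n)$ be an extension of $v_{s\cat n}$ of length at least $n$. Let $A'$ be given by tameness, and apply Lemma \ref{antichain} to each $A'\cap p^{-1}(k)$. We obtain conditions $S_n\leq T|_{s\cat n}$ for $n\in A'$, with stem $s\cat n$ in the Laver case, such that $f[S_n]\cap f[S_m]=\emptyset$ whenever $n\neq m$ and $p(n)=p(m)$.

Repeat this step inside each $S_n$, and so on for $\omega$ stages. The nodes $s\cat n$ selected along the way generate the required condition $S$.
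\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If $\I$ is Cohen-free, apply Proposition \ref{sep} with $p$ constant. (For $\MM_\I$ this recovers the result of \cite{SZ}.)

Conversely, let $\pi$ witness $\nwd\leq_K\I|_X$. We may assume that its values are nonempty, so that $\pi^*:X^\omega\to2^\omega$ is continuous. Let $S\leq X^{<\omega}$. For each splitting node $s$ of $S$, the strings $\pi^*(s\cat n)$ with $s\cat n\in S$ form a somewhere dense set. Hence we can build a branch of $S$ whose image avoids any given sequence of nowhere dense sets. Thus $\pi^*[S]$ is a nonmeager analytic set for every such $S$. There are no uncountably many disjoint sets of this kind, so by \eqref{split} the map $\pi^*$ is neither constant nor injective on any $[S]$.
\end{proof}

The next corollary answers a question of \cite{CM}. The question for $\Fin\times\Fin$ is also treated in \cite{GNR}.

\begin{corollary}
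For analytic $\I$, the forcing $\LL_\I$ has the constant or 1-1 property if and only if it adds no Cohen reals. It has this property when $\I$ is $\Fin\times\Fin$ or the density zero ideal $\mathcal Z$.
\end{corollary}
\begin{proof}
The first statement follows from Theorem \ref{A} and \cite[Theorem 2.1]{GNR}. For the second, let $X$ be positive and $\pi:X\to2^{<\omega}$. We need a positive subset of $X$ with nowhere dense image.

For $\Fin\times\Fin$, thin out infinitely many infinite columns of $X$ so that $\pi$ converges along each of them in the compact space $2^{\leq\omega}$, the limits converge, and the diameters of the images tend to $0$. The image of the resulting set has countable closure.

For $\mathcal Z$, let $\mu$ be the density along a free ultrafilter chosen so that $\mu(X)=\varepsilon>0$. Extend the $i$-th binary string to some $v_i$ such that $E_i=\{n\in X:v_i\subseteq\pi(n)\}$ has $\mu(E_i)\leq2^{-i-2}\varepsilon$. The decreasing sets $X\setminus\bigcup_{j\leq i}E_j$ have upper density at least $\varepsilon/2$, so they have a positive pseudointersection. Its image contains only finitely many extensions of each $v_i$.
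\end{proof}

\section{Full-splitting Miller trees}

Let $\TT$ be $\FM$, $\MM_\I$, or $\LL_\I$ with $\I$ nowhere maximal. From now on, $f:\omega^\omega\to2^\omega$ is a fixed continuous map each of whose fibers contains the body of a condition. In the first two cases let $f(x)(n)=x(2n)\bmod2$. In the third, split $\omega$ into positive sets $E_0,E_1$ and let $f(x)(n)=i$ when $x(n)\in E_i$. A condition is \emph{flat} if $f$ is constant on its body, and \emph{free} if it has no flat extension. Note that
\begin{equation}\label{nd}
\text{if $S$ is free and $R$ is flat, then $[S]\cap[R]$ is nowhere dense in $[R]$.}
\end{equation}
The following criterion modifies the diagonalization of \cite[Theorem 13]{BKW}.

\begin{lemma}\label{crit}
Suppose that we can assign to each free $T$ an extension $S_T$ so that every flat $R$ has a perfect set $P\subseteq[R]$ with $|P\cap[S_T]|\leq1$ for all free $T$. Then $\cof(t^0)>\cc$.
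\end{lemma}
\begin{proof}
Let $Y_\alpha\in t^0$ for $\alpha<\cc$. List $2^\omega$ without repetition as $\{z_\alpha:\alpha<\cc\}$, and list the trees $S_T$ as $S_\beta$, in order type at most $\cc$. Choose $R_\alpha\in\TT$ with $[R_\alpha]\subseteq f^{-1}(z_\alpha)\setminus Y_\alpha$. By the hypothesis there is $x_\alpha\in[R_\alpha]\setminus\bigcup_{\beta<\alpha}[S_\beta]$. The set $X=\{x_\alpha:\alpha<\cc\}$ is contained in no $Y_\alpha$.

A flat tree has at most one branch in $X$, and each $S_\beta$ has fewer than $\cc$. These trees together are dense in $\TT$, and by \eqref{split} each of them has an extension with no branch in $X$. So $X\in t^0$.
\end{proof}

\begin{theorem}\label{fm}
$\cof(fm^0)>\cc$.
\end{theorem}
\begin{proof}
Let $T$ be free. Since $f$ is continuous and is not constant on any $[T|_t]$, any two nodes have extensions $t,t'$ with $f[T|_t]\cap f[T|_{t'}]=\emptyset$. So we can choose fully splitting nodes $s_\rho\in T$, for $\rho\in\omega^{<\omega}$, with $s_{\rho\cat n}\supseteq s_\rho\cat n$ and
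\[
f[T|_{s_{\rho\cat0}}]\cap f[T|_{s_{\rho\cat1}}]=\emptyset.
\]
Let $S_T$ be the tree they generate.

Given a flat $R$, take a perfect subtree of $R$ all of whose splitting nodes have successor set $\{0,1\}$, and let $P$ be its body. Two distinct points of $P\cap[S_T]$ would extend $s_\rho\cat0$ and $s_\rho\cat1$ for some $\rho$. They would then have different images under $f$, which is impossible in $[R]$. Now apply Lemma \ref{crit}.
\end{proof}

\begin{corollary}\label{tame}
Let $\TT$ be $\MM_\I$, or $\LL_\I$ with $\I$ wide. If some tame $p$ is injective on no positive set, then $\cof(t^0)>\cc$. In particular this holds if $\I$ is Cohen-free.
\end{corollary}
\begin{proof}
Take $S_T$ from Proposition \ref{sep}. In a flat $R$, take a perfect subtree in which each splitting node has exactly two successors, with the same value of $p$. Conclude as above.
\end{proof}

It is asked in \cite{BKW} whether a combinatorial tree forcing can consistently have no maximal antichain of $\cc$ trees with disjoint bodies. Such an antichain is selective, so the next result gives a positive answer. Its hypothesis holds in the Sacks model, by a theorem of Miller \cite{Mi}.

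\begin{proposition}\label{fail}
If every perfectly meager set has size less than $\cc$, then $\FM$ has no selective disjoint antichain.
\end{proposition}
\begin{proof}
Let $\A\subseteq\FM$ consist of $\cc$ trees with disjoint bodies. By the hypothesis, there is a perfect set $Q$ in the Cantor space $\mathcal P(\omega^{<\omega})$ such that $\A$ is nonmeager in each nonempty open subset of $Q$. We work in the topology of $Q$.

Suppose that $V\neq\emptyset$ is open and that $t$ belongs to all members of $V\cap\A$. For some $s\supseteq t$, the closed set $\{T\in Q:\forall n\ s\cat n\in T\}$ is nonmeager in $V$, so it has interior in $V$. We can therefore choose nodes $s_\rho$ and nonempty clopen sets $U_\rho$ of diameter at most $2^{-|\rho|}$, for $\rho\in\omega^{<\omega}$, such that:
\begin{itemize}
\item each member of $U_\rho$ contains all the nodes $s_\rho\cat n$;
\item $s_{\rho\cat n}\supseteq s_\rho\cat n$ and $U_{\rho\cat n}\subseteq U_\rho$;
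\item each nonempty open subset of $U_\rho$ contains some $U_{\rho\cat n}$.
\end{itemize}
Let $S\in\FM$ be generated by the $s_\rho$. For $x\in[S]$, let $F(x)$ be the point of $\bigcap\{U_\rho:s_\rho\subseteq x\}$. Then $F$ is continuous, and $x\in[F(x)]$ whenever $F(x)\in\A$.

Let $S'\leq S$. By the third clause, a branch of $S'$ can be chosen so that its image avoids any given sequence of nowhere dense sets. So $F[S']$ is analytic and nonmeager. By \eqref{split}, $S'$ has two extensions with disjoint bodies whose images have nonmeager intersection. This intersection contains uncountably many members of $\A$, and each of them shares at least two branches with $S'$. Hence no $S'\leq S$ satisfies either alternative in the definition of selectivity.
\end{proof}

\section{Miller trees for an arbitrary ideal}

Put $\kappa=\addM$, which is regular, uncountable and at most $\mathfrak b$. We divide the trees $S_T$ into $\kappa$ levels. For a given flat tree, the high levels are handled together and the low levels one at a time. This use of a scale is modeled on Balcar and Vojt\'a\v{s} \cite{BV}.

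Parts (a) and (b) below are a form of the known characterizations of $\addM$ through $\nwd$ (see \cite{BHH,CGMY}). Part (c) is akin to Brendle's results on splitting dense sets of rationals \cite{Br}.

\begin{lemma}\label{scale}
There are nowhere dense sets $N^\xi_k\subseteq2^{<\omega}$ and maps $d_\xi:2^{<\omega}\to2^{<\omega}$, for $\xi<\kappa$ and $k<\omega$, with the following properties.
\begin{enumerate}
\item[(a)] If $\eta\leq\xi$, then $N^\eta_k\subseteq N^\xi_k$ for all but finitely many $k$.
\item[(b)] Let $u_k\in2^{<\omega}$ be given for $k$ in an infinite set $W$. For all sufficiently large $\xi$, there are infinitely many $k\in W$ with $u_k\in N^\xi_k$.
\item[(c)] If $D$ is somewhere dense, then $d_\xi[D]=2^{<\omega}$ for all sufficiently large $\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take an increasing sequence $(F_\xi)_{\xi<\kappa}$ of meager subsets of $2^\omega$ with nonmeager union. Choose $a_\xi\in2^\omega$ and a partition of $\omega$ into consecutive intervals $I^\xi_j$ such that each member of $F_\xi$ agrees with $a_\xi$ on only finitely many of them. Let $m_\xi(u)$ be the number of intervals $I^\xi_j\subseteq|u|$ on which the string $u$ agrees with $a_\xi$. The set $M^\xi_k=\{u:m_\xi(u)\leq k\}$ is nowhere dense. Put $d_\xi=\theta\circ m_\xi$, where $\theta:\omega\to2^{<\omega}$ takes each value infinitely often.

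We define $N^\xi_k$ by recursion on $\xi$. As $|\xi|<\addM$, there are points $y_u\in[u]$ and numbers $h_\eta(k,u)$, for $\eta<\xi$, such that $y_u|_{h_\eta(k,u)}$ has no extension in $N^\eta_k$. Let $h$ dominate each $h_\eta$ outside a finite subset of $\omega\times2^{<\omega}$, with $h(k,u)\geq|u|$. Then
\[
N^\xi_k=M^\xi_k\cup\{v:y_u|_{h(k,u)}\not\subseteq v\text{ for all }u\}
\]
is nowhere dense, and (a) holds.

For $Y\subseteq\kappa$, let $C(Y,k)$ be the set of $c\in2^\omega$ for which there is $\xi\in Y$ such that $c$ agrees with $a_\xi$ on no $I^\xi_j$ with $j\geq k$. If $Y$ is unbounded, these sets increase with $k$ and cover $\bigcup_\xi F_\xi$. So they are nonmeager for large $k$.

Suppose that (b) fails. Then there are an unbounded $Y$ and $k_0$ such that $u_k\notin M^\xi_k$ for all $\xi\in Y$ and $k\in W\setminus k_0$. Let $C(Y,k_1)$ be dense in $[v]$, and take $k\in W$ above $k_0$, $k_1$ and $|v|$. Some $c\in C(Y,k_1)$ agrees with $u_k$ on $[|v|,|u_k|)$. Its witness $\xi\in Y$ satisfies $m_\xi(u_k)\leq\max\{k_1,|v|\}\leq k$, a contradiction.

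Suppose that (c) fails for a set $D$ that is dense above $w$. Then for some $l\geq|w|$ and some unbounded $Y$, we have $l\notin m_\xi[D]$ for all $\xi\in Y$. Take $k\geq l+|w|$ with $C(Y,k)$ nonmeager. By a countable partition of $Y$, find $Y'\subseteq Y$ with $C(Y',k)$ nonmeager such that the first $k$ intervals, and the restriction of $a_\xi$ to their union $L$, are the same for all $\xi\in Y'$.

Let $C(Y',k)$ be dense in $[v]$, where $L\subseteq|v|$. This set is invariant under changes on $L$, so we may alter $v$ freely on $L$. Arrange that $v\supseteq w$ and that $v$ agrees with $a_\xi$ on exactly $l$ of the first $k$ intervals. This is possible because $|w|\leq l\leq k-|w|$. Take $u\in D$ extending $v$, and $c\in C(Y',k)$ extending $u$. The witness $\xi\in Y'$ for $c$ has $m_\xi(u)=l$, a contradiction.
\end{proof}

We shall code a real in the splitting nodes of $S_T$, so that it can be read from two branches lying in the same fiber of $f$. The reading uses the way the branches alternate, as in the oscillation arguments of Todor\v{c}evi\'c \cite{To} and of Veli\v{c}kovi\'c and Woodin \cite{VW}. For $x,y\in\omega^\omega$, call $t=x|_n$ a \emph{switch} of $(x,y)$ if $t\not\subseteq y$ and
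\[
\#(x|_n)<\#(y|_m)<\#(x|_{n+1})\quad\text{for some }m.
\]
Write $\spl(T)$ for the set of $t\in T$ with $\suc_T(t)$ positive.

\begin{theorem}\label{miller}
$\cof(m^0(\I))>\cc$ for every ideal $\I$.
\end{theorem}
\begin{proof}
By Corollary \ref{tame} we may assume that $\I$ is not Cohen-free. Passing to a restriction, fix $\pi:\omega\to2^{<\omega}$ that maps positive sets onto somewhere dense sets. Put $c_\xi=d_\xi\circ\pi^*$, and assign distinct reals $r_T\in2^\omega$ to the free conditions $T$.

\emph{Step 1: the trees $S_T$.} Let $T$ be free. If $s\in\spl(T)$, the strings $\pi^*(s\cat n)$ with $s\cat n\in T$ form a somewhere dense set, and this remains true when each of them is extended. So $\pi^*$ maps each $\spl(T|_t)$ onto a somewhere dense set. By Lemma \ref{scale}(c), fix $\xi=\xi_T$ such that $c_\xi$ takes all values on $\spl(T|_t)$ for every $t\in T$.

For each $k$, and each of the finitely many $t\in T$ with $\#t<k$, choose $e_k(t)\in\spl(T|_t)$ so that
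\begin{itemize}
\item for fixed $k$, the sets $f[T|_{e_k(t)}]$ are pairwise disjoint, and
\item $c_\xi(e_k(t))$ is the initial segment of $r_T$ of length $|t|$.
\end{itemize}
The first requirement can be met because each $f[T|_t]$ is infinite, and the second by extending further. Choose $k_0<k_1<\cdots$ with $\#e_{k_j}(t)<k_{j+1}$ whenever $\#t<k_j$.

For $W\subseteq\omega$ let $Z_W=\bigcup_{j\in W}[k_j,k_{j+1})$. For $s\in\spl(T)$ put
\[
A_s=\{n\in\suc_T(s):\#(s\cat n)\notin Z_W\text{ and }\pi(n)\notin N^\xi_{\#s}\}.
\]
The second requirement removes only a set in $\I$. So, as $W$ ranges over an almost disjoint family, $A_s\in\I$ for at most one $W$. Hence we can fix an infinite $W$ for which all the $A_s$ are positive.

The \emph{round} of a node $t$ is the least $j\in W$ with $\#t<k_{j+1}$. It is a nondecreasing function of $\#t$. If $n\in A_s$ and $s\cat n$ has round $j$, then $\#(s\cat n)<k_j$. So $e(s\cat n)=e_{k_j}(s\cat n)$ is defined, and it also has round $j$.

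Start with any $s_0\in\spl(T)$ and close under the operations $s\mapsto e(s\cat n)$ for $n\in A_s$. The nodes obtained are the splitting nodes of a condition $S_T\leq T$. The part of $S_T$ strictly above $s_0$ is partitioned into the \emph{segments} $\{t:s\cat n\subseteq t\subseteq e(s\cat n)\}$. Each segment lies within one round. Branches through two different segments of the same round have different images under $f$.

\begin{claim}
Let $x,y\in[S_T]$ and $f(x)=f(y)$. If $t=x|_n$ is a switch of $(x,y)$, then $\pi(x(n))\notin N^\xi_{\#t}$ and $c_\xi(t)\subseteq r_T$. Different switches of $(x,y)$ give different initial segments of $r_T$.
\end{claim}
\begin{proof}[Proof of the claim]
It suffices to show that $t$ is the last node of a segment. Let $y|_m$ witness that $t$ is a switch. Both $t$ and $y|_m$ properly extend the common part of $x$ and $y$, so they lie in different segments. If $t$ were not last in its segment, then $x|_n$ and $x|_{n+1}$ would have the same round, and $y|_m$ would have that round too. This would give $f(x)\neq f(y)$.
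\end{proof}

\emph{Step 2: the high levels.} Fix a flat $R$, and let $s,s'\in R$ be incomparable. For each $t\in\spl(R|_s)$, choose $t'\in R$ extending $s'$ and $n_t\in\suc_R(t)$ with $\#t<\#t'<\#(t\cat n_t)$. Then $t$ is a switch of every pair $(x,y)$ with $x\supseteq t\cat n_t$ and $y\supseteq t'$. By Lemma \ref{scale}(b), for all large $\eta$ there are infinitely many $t$ with $\pi(n_t)\in N^\eta_{\#t}$. Fix one $\eta<\kappa$ that works for all $s,s'$.

Call a switch $t=x|_n$ \emph{good} if $t\in\spl(R)$ and $\pi(x(n))\in N^\eta_{\#t}$. Let $G$ be the set of $(x,y)\in[R]^2$ such that both $(x,y)$ and $(y,x)$ have infinitely many good switches. By the choice of $\eta$, the set $G$ is comeager in $[R]^2$. By the claim and Lemma \ref{scale}(a), $G\cap[S_T]^2=\emptyset$ whenever $\xi_T\geq\eta$.

\emph{Step 3: the low levels.} We show that, for each $\xi$, the set
\[
H_\xi=G\cap\bigcup\{[S_T]^2:\xi_T=\xi\}
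\]
is nowhere dense in $[R]^2$. Suppose that it is dense in a box $[R|_s]\times[R|_{s'}]$, with $s,s'$ incomparable. By \eqref{nd}, the box contains pairs $(x,y)\in G\cap[S_T]^2$ and $(x',y')\in G\cap[S_{T'}]^2$ with $T\neq T'$ and $\xi_T=\xi_{T'}=\xi$. Since $r_T\neq r_{T'}$, the claim gives good switches $t\supseteq s$ of $(x,y)$ and $t'\supseteq s'$ of $(y',x')$ such that $c_\xi(t)$ and $c_\xi(t')$ are incomparable.

Say $\#t<\#t'$, the other case being symmetric. As $t,t'\in\spl(R)$, they have successors in $R$ with
\[
\#t<\#t'<\#(t\cat n)<\#(t'\cat n').
\]
For every $(a,b)\in[R|_{t\cat n}]\times[R|_{t'\cat n'}]$, the node $t$ is a switch of $(a,b)$ and $t'$ is a switch of $(b,a)$. If $(a,b)$ were in $H_\xi$, the claim would make $c_\xi(t)$ and $c_\xi(t')$ initial segments of a single real. So this smaller box misses $H_\xi$, a contradiction.

Since $|\eta|<\addM$, the set $G\setminus\bigcup_{\xi<\eta}H_\xi$ is comeager in $[R]^2$. It meets no $[S_T]^2$. By Mycielski's theorem \cite[19.1]{Ke}, it contains all pairs of distinct points from some perfect $P\subseteq[R]$. Lemma \ref{crit} completes the proof.
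\end{proof}

\section{Laver trees for ideals of finite Borel rank}

A Laver tree splits everywhere above its stem, so here the code has to be placed in the successor sets. Call $\pi:\omega\to2^{<\omega}$ a \emph{strong reduction} for $\I$ if each positive $B$ has countably many subsets, each with somewhere dense image under $\pi$, such that any set meeting all of them is positive. A strong reduction witnesses $\nwd\leq_K\I$.

\begin{proposition}\label{strong}
If a nowhere maximal ideal $\I$ has a strong reduction $\pi$, then $\cof(\ell^0(\I))>\cc$.
\end{proposition}
\begin{proof}
Let $B$ be positive, and apply Lemma \ref{scale}(c) to the images of its countably many subsets. For all large $\xi$, each of the sets $\{n\in B:d_\xi(\pi(n))=v\}$ meets all these subsets, and so is positive.

Assign distinct reals $r_T$ to the free conditions. For free $T$, take $\xi=\xi_T$ large enough for all its positive successor sets. Let $S_T$ have the same stem as $T$, and at each of its nodes $s$ extending the stem let
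\[
\suc_{S_T}(s)=\{n\in\suc_T(s):d_\xi(\pi(n))=r_T|_{|s|}\text{ and }\pi(n)\notin N^\xi_{\#s}\}.
\]

Let $R$ be flat, and choose $n_t\in\suc_R(t)$ for each $t\in R$. By Lemma \ref{scale}(b), there is $\eta$ such that each node of $R$ has infinitely many extensions $t$ with $\pi(n_t)\in N^\eta_{\#t}$. Hence
\[
G=\{x\in[R]:\pi(x(n))\in N^\eta_{\#(x|_n)}\text{ for infinitely many }n\}
\]
is comeager in $[R]$. It misses $[S_T]$ whenever $\xi_T\geq\eta$.

Let $H_{\xi,m}$ be the union of the sets $([S_T]\cap[R])^2$ over all $T$ with $\xi_T=\xi$ and stem of length $m$. Suppose that it is dense in a box. By \eqref{nd}, the box contains pairs $(x,y)$ and $(x',y')$ coming from different trees $T$ and $T'$. For large $n\geq m$,
\[
d_\xi(\pi(x(n)))=r_T|_n\neq r_{T'}|_n=d_\xi(\pi(y'(n))).
\]
So the smaller box determined by $x|_{n+1}$ and $y'|_{n+1}$ misses $H_{\xi,m}$, a contradiction. Thus $G^2\setminus\bigcup_{\xi<\eta,\,m<\omega}H_{\xi,m}$ is comeager in $[R]^2$ and meets no $[S_T]^2$. We finish by Mycielski's theorem and Lemma \ref{crit}.
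\end{proof}

It remains to show that either Corollary \ref{tame} or Proposition \ref{strong} applies. Let $\Fin^m$ be the ideal on $\omega^m$ given by $\Fin^1=\Fin$ and the Fubini products $\Fin^{m+1}=\Fin\times\Fin^m$. The game below is a variant of the one behind Hru\v{s}\'ak's Category Dichotomy \cite{Hr}.

\begin{lemma}\label{dich}
Let $\I$ be Borel, and suppose that for some $m_0$ no restriction of $\I$ is Kat\v{e}tov above $\Fin^{m_0}$. Then some restriction of $\I$ has either a tame function that is injective on no positive set, or a strong reduction.
\end{lemma}
\begin{proof}
Assume that the first alternative fails for all restrictions. Since finite-to-one functions are tame,
\begin{equation}\label{q}
\begin{gathered}
\text{each finite-to-one function on a positive set}\\
\text{is injective on a positive subset.}
\end{gathered}
\end{equation}

For a positive $X$ and $p,q:X\to\omega$, write $p\prec q$ on $X$ if $\{n\in X:q(n)\leq h(p(n))\}\in\I$ for all $h\in\omega^\omega$. Consider chains $0=p_0\prec p_1\prec\dots\prec p_m$ on positive sets, such as $0\prec\mathrm{id}$. For each $E\in\Fin^m$ there is $h$ such that $E$ contains no tuple $(k_1,\dots,k_m)$ with $k_i>h(k_{i-1})$ for all $i$, where $k_0=0$. So for a chain on $X$, the map $(p_1,\dots,p_m)$ witnesses $\Fin^m\leq_K\I|_X$. We may therefore choose $X$ and a chain on it with $m\geq1$ as large as possible.

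Put $p=p_{m-1}$. On any set where $p$ is injective, $p_m$ is a function of $p$, so such a set is in $\I$. Hence $p$ is not tame for $\I|_X$. Fix a positive $A\subseteq X$ and $\pi:A\to2^{<\omega}$ such that
\begin{equation}\label{bad}
\text{for each positive $B\subseteq A$, some $\pi[B\cap p^{-1}(k)]$ is somewhere dense.}
\end{equation}
We show that $\pi$ is a strong reduction for $\I|_A$.

Let $B\subseteq A$ be positive, and let $\J$ be the ideal of subsets of $B$ with nowhere dense image. It is proper by \eqref{bad}. Consider the game in which, at move $i$, player I chooses $J_i\in\J$ and player II chooses $n_i\in B\setminus J_i$. Player II wins if $\{n_i:i\in\omega\}$ is positive. The game is determined, by Borel determinacy for arbitrary sets of moves \cite[20.5]{Ke}.

Suppose that I has a winning strategy. Let $D_k\in\J$ be the union of $B\cap(k+1)$ and all the moves it prescribes after II has played a strictly increasing, possibly empty, sequence of numbers below $k$. Put $q(n)=\min\{k:n\in D_k\}$. We claim that $q\prec\mathrm{id}$ on $B$.

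If not, some positive $C\subseteq B$ meets each $D_k$ in a finite set. Choose $0=l_0<l_1<\cdots$ with $C\cap D_{l_j}\subseteq l_{j+1}$. Using \eqref{q} and then splitting by the parity of $j$, find a positive $C'\subseteq C\setminus l_1$ with at most one point in each $[l_j,l_{j+2})$. Then II can legally play the increasing enumeration of $C'$ against the strategy. Indeed, the first point lies outside $D_0$, and a point in $[l_j,l_{j+1})$ is followed by one outside $D_{l_{j+1}}$. This play defeats the strategy, which proves the claim.

By the maximality of $m$, we cannot have $p\prec q$ on $B$. So $B'=\{n\in B:q(n)\leq h(p(n))\}$ is positive for some $h$. But $B'\cap p^{-1}(k)\subseteq D_{h(k)}$ for all $k$, contrary to \eqref{bad}.

Thus II has a winning strategy. At a position consistent with it, with I to move, the set of all its possible replies is not in $\J$, since otherwise I could play that set. For each possible reply, fix one move of I that produces it. Starting from the empty position, this generates countably many positions, and hence countably many sets of replies, each with somewhere dense image. A set meeting all of them contains the outcome of a play that follows the strategy, so it is positive.
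\end{proof}

\begin{theorem}\label{laver}
If $\I$ is Borel and, for some $m$, no restriction of $\I$ is Kat\v{e}tov above $\Fin^m$, then $\cof(\ell^0(\I))>\cc$. This applies to every $\mathbf{\Sigma}^0_m$ ideal.
\end{theorem}
\begin{proof}
All restrictions of $\I$ are wide by Lemma \ref{examples}. So the first statement follows from Lemma \ref{dich}, Corollary \ref{tame} and Proposition \ref{strong}.

By a theorem of Debs and Saint Raymond \cite{DS}, no $\mathbf{\Sigma}^0_m$ set separates $\Fin^m$ from its dual filter. If $\I$ is $\mathbf{\Sigma}^0_m$ and $\pi$ witnessed $\Fin^m\leq_K\I|_X$, then $\{E:\pi^{-1}[E]\in\I\}$ would be such a set.
\end{proof}

This completes the proof of Theorem \ref{B}. Corollary \ref{tame} also gives $\cof(\ell^0(\I))>\cc$ for every wide ideal with a Cohen-free restriction, whatever its complexity. The following remains open.

\begin{question}\label{Q}
Does ZFC prove $\cof(\ell^0(\I))>\cc$ for every Borel ideal $\I$? For every nowhere maximal ideal?
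\end{question}

\begin{thebibliography}{CGMY}

\bibitem[BHH]{BHH} B. Balcar, F. Hern\'andez-Hern\'andez and M. Hru\v{s}\'ak, \emph{Combinatorics of dense subsets of the rationals}, Fund. Math. 183 (2004), 59--80.

\bibitem[BV]{BV} B. Balcar and P. Vojt\'a\v{s}, \emph{Almost disjoint refinement of families of subsets of $N$}, Proc. Amer. Math. Soc. 79 (1980), 465--470.

\bibitem[BJ]{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem[Br]{Br} J. Brendle, \emph{Van Douwen's diagram for dense sets of rationals}, Ann. Pure Appl. Logic 143 (2006), 54--69.

\bibitem[BKW]{BKW} J. Brendle, Y. Khomskii and W. Wohofsky, \emph{Cofinalities of Marczewski-like ideals}, Colloq. Math. 150 (2017), 269--279.

\bibitem[CGMY]{CGMY} A. Cie\'slak, T. Gappo, A. Mart\'inez-Celis and T. Yamazoe, \emph{Cardinal invariants of idealized Miller null sets}, arXiv:2601.07428.

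\bibitem[CM]{CM} A. Cie\'slak and A. Mart\'inez-Celis, \emph{On ideals related to Laver and Miller trees}, arXiv:2312.01387.

\bibitem[DS]{DS} G. Debs and J. Saint Raymond, \emph{Filter descriptive classes of Borel functions}, Fund. Math. 204 (2009), 189--213.

\bibitem[GNR]{GNR} O. Guzm\'an, F. S. Nieto-de la Rosa and U. A. Ramos-Garc\'ia, \emph{Properties of Laver forcing associated with a co-ideal expressed via the Kat\v{e}tov order}, arXiv:2601.09061.

\bibitem[Hr]{Hr} M. Hru\v{s}\'ak, \emph{Kat\v{e}tov order on Borel ideals}, Arch. Math. Logic 56 (2017), 831--847.

\bibitem[JMS]{JMS} H. Judah, A. W. Miller and S. Shelah, \emph{Sacks forcing, Laver forcing, and Martin's axiom}, Arch. Math. Logic 31 (1992), 145--161.

\bibitem[Ke]{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem[Mi]{Mi} A. W. Miller, \emph{Mapping a set of reals onto the reals}, J. Symbolic Logic 48 (1983), 575--584.

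\bibitem[NR]{NR} L. Newelski and A. Ros{\l}anowski, \emph{The ideal determined by the unsymmetric game}, Proc. Amer. Math. Soc. 117 (1993), 823--831.

\bibitem[SZ]{SZ} M. Sabok and J. Zapletal, \emph{Forcing properties of ideals of closed sets}, J. Symbolic Logic 76 (2011), 1075--1095.

\bibitem[Ta]{Ta} M. Talagrand, \emph{Compacts de fonctions mesurables et filtres non mesurables}, Studia Math. 67 (1980), 13--43.

\bibitem[To]{To} S. Todor\v{c}evi\'c, \emph{Partition Problems in Topology}, Contemp. Math. 84, Amer. Math. Soc., 1989.

\bibitem[VW]{VW} B. Veli\v{c}kovi\'c and W. H. Woodin, \emph{Complexity of reals in inner models of set theory}, Ann. Pure Appl. Logic 92 (1998), 283--295.

\end{thebibliography}

\end{document}
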